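# A quasi-linear algorithm for EPRL spin foam amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the Lorentzian EPRL vertex amplitude with a guaranteed error and no truncation of virtual spins. For spins up to $J$ and a fixed algebraic Immirzi parameter, it reaches absolute error $2^{-n}$ in $O((J+n)\log^3(J+n))$ bit operations. The same bound holds on any fixed 2-complex with given face spins, including all sums over bulk intertwiners. The amplitude is written as a finite sum of geometrically convergent series, whose terms obey recurrences of order independent of the spins. We apply the result to the Lorentzian 4-simplex and to the $\Delta_3$ graph. The result is a complexity theorem: its constants are very large, and the algorithm has not been implemented.

## 1 Introduction

The EPRL-FK model [1, 2] assigns amplitudes to spin networks through oscillatory integrals over several copies of $\mathrm{SL}(2,\mathbb C)$. For large spins and suitable boundary data, a saddle point analysis relates the vertex amplitude to the Regge action [3]. At finite spins the amplitude has to be evaluated numerically.

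The standard method is Speziale's decomposition [4] into booster functions and $15j$-symbols, summed over six unbounded virtual spins. It was implemented in `sl2cfoam` [5] and made much faster in Gozzini's `sl2cfoam-next` [6], which keeps $\Delta s$ shells of virtual spins and loops over $(\Delta s+1)^6$ configurations. Asante and Steinhaus reorganized coherent amplitudes as matrix products [7]. The most recent library, Martinon's `sl2cfoam++` [8], computes boosters by recurrences and lowers the assembly cost to fifth order in $\Delta s$, with the other index ranges held fixed.

These methods share two limitations. Their cost is a high-degree polynomial in the spins and the number of shells. They also provide no bound on the truncation error, which is estimated by comparing cutoffs or by extrapolation [9]. The second point is serious for Lorentzian boundary data, where the number of shells needed is observed to grow with the spins [6]. Integration on Lefschetz thimbles [10] avoids shells but has statistical errors.

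In this work we remove both limitations at the level of asymptotic complexity. We prove that the exact amplitude can be computed in time quasi-linear in the *sum* of the largest spin and the number of bits requested. To our knowledge, no algorithm with a proven error bound and a cost polynomial in these two quantities has been published.

We use three classical tools: Hepp's sector decomposition [11], the counting argument behind creative telescoping [12, 13], and binary splitting [14, 15, 16]. Their use for fast evaluation is established for a *fixed* holonomic function [14], for volumes of semialgebraic sets [17], and for one-variable hypergeometric series [18]. In spin network theory, the closest result is that of Garoufalidis and van der Veen, who show that $\mathrm{SU}(2)$ evaluations satisfy recurrences in the scale of the spins [19]. That argument does not carry over, because changing an EPRL spin shifts the exponents of the integrand by imaginary amounts.

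Our contribution has two parts. The first is a series representation of the EPRL amplitude whose convergence ratio is independent of the spins. The second is a summation procedure that is uniform in all parameters, including those for which the recurrence breaks down at large indices.

Section 2 recalls the model and puts the amplitude in a convenient integral form. Section 3 states and proves the main theorem. Section 4 applies it to the two problems studied in [6]:

(i) the large-spin behavior of a Lorentzian 4-simplex;

(ii) the suppression of curved configurations on the $\Delta_3$ graph.

Section 5 lists open problems.

## 2 The Lorentzian EPRL model

Let $\mathcal K^*$ be a finite 2-complex dual to a four-dimensional triangulation. With orthonormal intertwiners, its amplitude is

$$
Z=\sum_{j_f}\prod_f(2j_f+1)\,W(j_f),\qquad W(j_f)=\sum_{i_e}\prod_v A_v(j_f,i_e). \tag{1}
$$

The sums run over bulk labels. Each boundary node carries either an element of the recoupling basis or a Livine–Speziale coherent intertwiner [20]. For a single vertex, $W=A_v$.

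### The vertex

We use the realization of [3]. The spin-$j$ space consists of the homogeneous polynomials of degree $2j$ on $\mathbb C^2$, with $\|\phi\|^2=(2j+1)\int_{S^3}|\phi|^2$ for the normalized measure on $S^3$. The principal series $(\rho,j)$ acts on homogeneous functions by $(gf)(z)=f(g^Tz)$. Its scalar product and the isometric embedding $Y$ are

$$
\langle f,f'\rangle=(2j+1)\int_{\mathbb C}\frac{d^2w}{\pi}\,\overline{f(w,1)}\,f'(w,1),\qquad (Y\phi)(z)=\|z\|^{2(-1-j+\mathrm i\rho)}\phi(z).
$$

We take $\rho=\gamma(j+1)$ as in [6]. The proofs are identical for $\rho=\gamma j$.

Write $z^\perp=(-\bar z_1,\bar z_0)$, $[z,z']=z_0z_1'-z_1z_0'$ and $\phi^*(z)=\overline{\phi(z^\perp)}$. The link $a<b$ of a vertex carries the bilinear form

$$
(\phi,\phi')\mapsto\langle g_aY\phi^*,\,g_bY\phi'\rangle .
$$

The amplitude $A_v$ is obtained by contracting the ten forms with five intertwiners $I_a$, setting $g_1=1$, and integrating over $g_2,\dots,g_5$. This is the quantity that the shell expansion approximates. Other conventions change known signs and phases only.

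Decompose $g_a=b_au_a$ with $u_a\in\mathrm{SU}(2)$ and

$$
b_a^T=h_a^{-1/2}\begin{pmatrix}1&-y_a\\0&h_a\end{pmatrix},\qquad dg_a=\frac{1}{(4\pi)^2}\,\frac{d^2y_a\,dh_a}{h_a^3}\,du_a .
$$

Here $(y_a,h_a)\in\mathbb C\times\mathbb R_+$ is a point of hyperbolic space $H^3$, and $(y_1,h_1)=(0,1)$. The normalization matches the radial measure $\sinh^2r\,dr/4\pi$ of [4, 6]. The $u_a$ drop out because the intertwiners are invariant.

With one variable $w_{ab}=w_{ba}\in\mathbb C$ per link, set

$$
z_{ab}=(w_{ab}-y_a,\;h_a),\qquad S_{ab}=|w_{ab}-y_a|^2+h_a^2 .
$$

For $a<b$ put $\hat z_{ab}=z_{ab}^\perp$ and $\varrho_{ab}=-\rho_{ab}$. For $a>b$ put $\hat z_{ab}=z_{ab}$ and $\varrho_{ab}=\rho_{ab}$. Collecting the powers of $h_a$ gives

$$
A_v=\frac{1}{(4\pi)^8}\int\prod_{a<b}\frac{2j_{ab}+1}{\pi}\,d^2w_{ab}\prod_{a=2}^5 h_a^{1-\mathrm i\sum_b\varrho_{ab}}\,d^2y_a\,dh_a\prod_{a\ne b}S_{ab}^{-1-j_{ab}+\mathrm i\varrho_{ab}}\prod_{a=1}^5 I_a(\hat z_{ab}). \tag{2}
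$$

### Intertwiners

The normalized three-valent invariant is [21]

$$
\Theta_{j_1j_2j_3}=\nu\,[z_2,z_3]^{k_1}[z_3,z_1]^{k_2}[z_1,z_2]^{k_3},\qquad \nu^2=\frac{(2j_1)!\,(2j_2)!\,(2j_3)!}{(s+1)!\,k_1!\,k_2!\,k_3!},
$$

where $s=j_1+j_2+j_3$ and $k_m=s-2j_m$. From $(2j_1)!\le 2^{2j_1}k_2!\,k_3!$ and its permutations we get $\nu^2\le4^s$. Contracting two such invariants along a spin $i$ gives the orthonormal recoupling basis,

$$
I_i=(2i+1)^{3/2}\int_{\mathbb C}\frac{d^2v}{\pi}\,\frac{\Theta_{j_1j_2i}(z_1,z_2,\zeta)\,\Theta_{ij_3j_4}(\zeta^\perp,z_3,z_4)}{(1+|v|^2)^{2i+2}},\qquad \zeta=(v,1). \tag{3}
$$

A coherent intertwiner is specified by four spinors $\xi_b$, which we scale so that $\frac12\le\|\xi_b\|\le1$. A bulk edge contributes the projector onto the invariant subspace. These two objects are

$$
I_\xi=\int du\prod_{b=1}^4\Big(\frac{\xi_b^Tu\,z_b}{\|\xi_b\|}\Big)^{2j_b},\qquad \sum_i I_i(z)\,I_i^*(z')=\int du\prod_{b=1}^4[z_b',u\,z_b]^{2j_b}. \tag{4}
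$$

In both we use stereographic coordinates $\vec v\in\mathbb R^3$ on $\mathrm{SU}(2)$:

$$
u=\frac{1-|\vec v|^2+2\mathrm i\,\vec v\cdot\vec\sigma}{1+|\vec v|^2},\qquad du=\frac{4}{\pi^2}\,\frac{d^3v}{(1+|\vec v|^2)^3}.
$$

### The integral form

Let $J\ge1$ bound all face spins. From now on, implied constants do not depend on the spins, the intertwiner labels, the spinors, $\gamma$ or $n$.

**Proposition 1.** *We have $W=\mathcal N\,\mathcal I$, where $|\mathcal N|\le e^{O(J)}$ is an explicit prefactor and*

$$
\mathcal I=\int_{\mathcal D}\prod_k S_k(x)^{\sigma_k}\prod_l Q_l(x)^{m_l}\,d^dx \tag{5}
$$

*has the following properties.*

1. *The domain $\mathcal D\subset\mathbb R^d$ is defined by the positivity of some coordinates. Each $S_k$ is a sum of terms of the form $1$, $x_\mu^2$ and $(x_\mu-x_{\mu'})^2$.*
2. *The $Q_l$ are polynomials with bounded degrees and bounded coefficients.*
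3. *The exponents satisfy $2\operatorname{Re}\sigma_k\in\mathbb Z$, $m_l\in\mathbb Z_{\ge0}$ and $E:=\sum|\sigma_k|+\sum m_l=O((1+\gamma)J)$.*
4. *The integral converges absolutely.*

*The dimension $d$, the domain, the $S_k$ and the number of $Q_l$ depend only on $\mathcal K^*$ and on which boundary nodes are coherent.*

*Proof.* Insert (3) and (4) in the product of the integrals (2), and use real and imaginary parts as coordinates. The $S_k$ are the functions $S_{ab}$, $h_a^2$ and $1+|v|^2$. The $Q_l$ are the spinor contractions, with the denominators of $u$ removed. The prefactor collects the dimensions, the powers of $2$ and $\pi$, the constants $\nu$ and the norms $\|\xi_b\|$. Properties 1–3 and the bound on $\mathcal N$ can then be read off.

For property 4, fix the spins. The absolute integrands in (3) and (4) are bounded by a constant times $\prod_b\|z_b\|^{2j_b}$ (and the same product in $z'$), multiplied by a finite measure in $v$. The bound therefore factorizes over vertices. At each vertex it is a constant times $\prod_{a\ne b}h_a/S_{ab}$, integrated over the $w_{ab}$ and over four points of $H^3$.

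If $r_{ab}$ is the hyperbolic distance between the points $a$ and $b$, then

$$
\int\frac{d^2w}{\pi}\,\frac{h_a}{S_{ab}}\,\frac{h_b}{S_{ba}}=\frac{r_{ab}}{\sinh r_{ab}}=:\Xi_{ab}.
$$

Indeed, the left side is invariant under isometries, and for the points $(0,1)$ and $(0,e^r)$ it equals $\int_0^\infty e^r\,ds/((s+1)(s+e^{2r}))$.

We finish with Christensen's spanning-tree argument [22]; finiteness of the EPRL vertex was first shown in [23]. Every link belongs to two of the five stars of the boundary graph, so

$$
\prod_{a<b}\Xi_{ab}=\prod_{a=1}^5\Big(\prod_{b\ne a}\Xi_{ab}^{5/2}\Big)^{1/5}.
$$

Hölder's inequality bounds the integral of this product by $\big(4\pi\int_0^\infty(r/\sinh r)^{5/2}\sinh^2r\,dr\big)^4$, which is finite. ∎

## 3 The algorithm

Fix a number field $\mathbb K\subset\mathbb C$ that contains $\mathrm i$ and is closed under conjugation. For rational data, $\mathbb K=\mathbb Q(\mathrm i)$. The bit size of an element of $\mathbb K$ is that of its coordinates in a fixed integral basis.

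**Theorem 2.** *Fix $\mathcal K^*$ and $\mathbb K$. There is a deterministic algorithm with the following input:*

- *face spins $j_f\le J$ and an integer $n\ge1$;*
- *an Immirzi parameter $\gamma\in\mathbb K$, $\gamma>0$;*
- *at each boundary node, a recoupling label or four spinors in $\mathbb K^2$.*

*Put $K=n+\lceil(1+\gamma)J\rceil$, and let $\tau\ge\log_2K$ bound the bit sizes of $\gamma$ and of the spinors. The algorithm returns $\widetilde W$ with $|\widetilde W-W|\le2^{-n}$ in*

$$
O\big(K\tau\,\log(K\tau)\,\log K\big)
$$

*bit operations. In particular, for fixed $\gamma$ and fixed spinors the cost is $O((J+n)\log^3(J+n))$.*

The theorem makes no closure, shape-matching or non-degeneracy assumption on the boundary data.

### 3.1 Internals

We work with one family of auxiliary integrals. Let $V_1,\dots,V_r$ be polynomials of degree at most $D$ in $T_1,\dots,T_d$. For small $|t|$, define

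$$
\Phi(t;p)=\int_{(0,1)^d}T^\alpha\prod_{k=1}^r\big(1-tV_k(T)\big)^{s_k}\,d^dT=\sum_{N\ge0}c_N(p)\,t^N. \tag{6}
$$

The parameter vector $p$ lists the exponents $\alpha_\mu$ and $s_k$ and all coefficients of the $V_k$. It ranges over the open set $\mathcal U$ where every $\operatorname{Re}\alpha_\mu>-1$.

To obtain $c_N$, one expands the product and uses $\int T^{\alpha+\beta}d^dT=\prod_\mu(\alpha_\mu+\beta_\mu+1)^{-1}$. Thus each $c_N$ is a rational function of $p$ with rational coefficients, regular on $\mathcal U$. We set $c_N=0$ for $N<0$.

#### Sector series

**Lemma 3.** *There are constants $C,d,r,D$, with $C\ge2$ an integer, such that the integral (5) is*

$$
\mathcal I=C^{\sum_k\sigma_k}\sum_{\varsigma}\sum_{N\ge0}c_N(p_\varsigma),\qquad |c_N(p_\varsigma)|\le e^{O(E)}\,(1+1/C)^{-N}. \tag{7}
$$

*Here $\varsigma$ runs over at most $((d+1)!)^2$ sectors. Each $p_\varsigma\in\mathcal U$ is obtained from the data of (5) by a bounded number of arithmetic operations and zero tests.*

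*Proof.* Replace $Q_l$ by $1$ whenever $m_l=0$. If a remaining $Q_l$ is zero, then $\mathcal I=0$ and the sum is empty. Assume this does not happen.

First order the numbers $0,x_1,\dots,x_d$ on the real line. Up to a null set, $\mathcal D$ is a union of such orderings. In each ordering, the gaps $G_1,\dots,G_d$ between consecutive numbers are coordinates on $\mathbb R_+^d$ with unit Jacobian. Every $x_\mu$ and every $x_\mu-x_{\mu'}$ is, up to sign, a sum of gaps.

Next order the numbers $1,G_1,\dots,G_d$, and let $T_1,\dots,T_d\in(0,1)$ be the ratios of consecutive ones. A sector is a choice of both orderings. In a sector, the gaps and the Jacobian are Laurent monomials in $T$. The ratio of any of the numbers $1,G_\mu$ to a larger one is an ordinary monomial.

Let $M_k$ be the largest of the numbers $1,G_\mu$ that occurs in $S_k$. Then

$$
S_k=M_k^2\,U_k(T),\qquad 1\le U_k\le C,
$$

where $U_k$ is a fixed polynomial and $C\ge2$ is a fixed integer. Also write $Q_l$ as a Laurent monomial times a polynomial $\widetilde Q_l(T)$ divisible by no $T_\mu$. The degree and coefficients of $\widetilde Q_l$ are bounded. The sector integrand becomes

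$$
T^\alpha\prod_kU_k^{\sigma_k}\prod_l\widetilde Q_l^{\,m_l},
$$

and $\operatorname{Re}\alpha_\mu\in\mathbb Z$ because $2\operatorname{Re}\sigma_k\in\mathbb Z$.

The polynomial $\prod_l\widetilde Q_l^{\,m_l}$ is nonzero at some interior point of the face $T_\mu=0$. Near that point, the modulus of the integrand is comparable to $T_\mu^{\operatorname{Re}\alpha_\mu}$. Absolute convergence forces $\operatorname{Re}\alpha_\mu>-1$, hence $\operatorname{Re}\alpha_\mu\ge0$ and $|T^\alpha|\le1$.

Now take in (6) the polynomials $1-U_k/C$ with exponents $\sigma_k$, and $1-\widetilde Q_l$ with exponents $m_l$. For $|t|\le1+1/C$ we have $|t(1-U_k/C)|\le1-C^{-2}$, so

$$
\big|\log\big(1-t(1-U_k/C)\big)\big|\le2\log C .
$$

The remaining factors are polynomials in $t$, bounded on this disc by $e^{O(m_l)}$. Hence $\Phi$ is holomorphic near the closed disc and bounded on it by $e^{O(E)}$. The sector integral equals $C^{\sum\sigma_k}\Phi(1)$, and Cauchy's estimate gives (7). ∎

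The spins enter the bound (7) only through the factor $e^{O(E)}$. Consequently $O(E+n)$ terms are enough. Computing them from the definition would be expensive, so we need a recurrence.

#### Recurrences

A recurrence for generic $p$ can become trivial at special values, and physical data such as equal spins are special. We therefore construct one on every irreducible subvariety of parameter space. For an ideal $\mathfrak p\subset\mathbb Q[p]$, let $Z(\mathfrak p)$ be its set of complex zeros.

**Lemma 4.** *There is an integer $\ell\ge1$, depending only on $d,r,D$, with the following property. For every prime ideal $\mathfrak p\subset\mathbb Q[p]$ there are polynomials $q_0,\dots,q_\ell\in\mathbb Q[p][N]$, with $q_0\not\equiv0$ modulo $\mathfrak p$, such that*

$$
\sum_{b=0}^{\ell}q_b(N,p)\,c_{N-b}(p)=0\qquad\text{for all }N\ge0\text{ and }p\in Z(\mathfrak p)\cap\mathcal U. \tag{8}
$$

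*Proof.* We follow the counting method of [12, 13]. Substitute $T_\mu=(1+e^{-u_\mu})^{-1}$, so that $\partial_{u_\mu}=T_\mu(1-T_\mu)\partial_{T_\mu}$. Then $\Phi=\int_{\mathbb R^d}\Omega\,d^du$, with

$$
\Omega=\prod_\mu T_\mu^{\alpha_\mu+1}(1-T_\mu)\prod_k(1-tV_k)^{s_k}.
$$

For $p\in\mathcal U$ and small $t$, the function $\Omega$ and all its derivatives decay exponentially in $u$.

Put $P=\prod_k(1-tV_k)$ and $\vartheta=t\partial_t$. The logarithmic derivatives $\vartheta\Omega/\Omega$ and $\partial_{u_\mu}\Omega/\Omega$ are polynomials in $(p,T,t)$ divided by $P$. Each differentiation therefore adds one power of $P$ to the denominator and a bounded amount to the degree of the numerator. For $0\le b,e,\beta_\mu\le\ell$ we obtain

$$
t^b\,\vartheta^e\,\partial_u^\beta\,\Omega=\frac{R_{be\beta}}{P^{(d+1)\ell}}\,\Omega .
$$

Here $R_{be\beta}\in\mathbb Q[p][T,t]$ has degree at most $\kappa\ell$ in $(T,t)$, and $\kappa$ depends only on $d,r,D$.

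Choose $\ell$ with $(\ell+1)^{d+2}>(\kappa\ell+1)^{d+1}$. There are then more polynomials $R_{be\beta}$ than available monomials, so they are linearly dependent over the fraction field of $\mathbb Q[p]/\mathfrak p$. Clear denominators and discard the coefficients that lie in $\mathfrak p$. This gives a nonzero operator with coefficients in $\mathbb Q[p]$ such that

$$
\sum_\beta\mathcal L_\beta(t,\vartheta)\,\partial_u^\beta\,\Omega=0\qquad\text{for }p\in Z(\mathfrak p).
$$

Take $\beta$ of smallest total degree with $\mathcal L_\beta\ne0$. Multiply the last equation by $u^\beta$ and integrate by parts over $\mathbb R^d$. Every other multi-index $\beta'$ that occurs satisfies $\partial_u^{\beta'}u^\beta=0$, so only $\mathcal L_\beta\Phi=0$ remains. Dividing by the lowest power of $t$ in $\mathcal L_\beta$ and extracting the coefficient of $t^N$ gives (8). ∎

#### Singular indices

Equation (8) determines $c_N$ only if $q_0(N,p)\ne0$. Nothing prevents $q_0$ from vanishing at an index as large as the spins, where a direct evaluation of $c_N$ would destroy the cost bound. We cross such indices by moving $p$ infinitesimally inside $Z(\mathfrak p)$. Perturbing with truncated power series is familiar from the Frobenius method [15]. What has to be shown here is that a bounded truncation order works for all parameters.

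Let $\mathsf M(m)=O(m\log m)$ be the cost of multiplying $m$-bit integers [24].

**Lemma 5.** *Fix $d,r,D$ and $\mathbb K$. Let $p\in\mathcal U$ have coordinates in $\mathbb K$ of bit size $O(\tau)$, and let $L\ge2$ with $\log L=O(\tau)$. Then $\sum_{N<L}c_N(p)$ can be computed exactly in $O(\mathsf M(L\tau)\log L)$ bit operations, as a quotient of two algebraic integers of $\mathbb K$ of bit size $O(L\tau)$. The constants are independent of $p$.*

*Proof.* **Step 1: a finite cover of parameter space.** Let $\mathfrak p$ be prime, let $B=\mathbb Q[p]/\mathfrak p$, and take the recurrence (8). Among the coordinates of $p$, choose a transcendence basis $\eta=(\eta_1,\dots,\eta_e)$ of $B$. Every other coordinate $p_k$ satisfies an irreducible equation $F_k(\eta,p_k)=0$, and $\partial F_k/\partial p_k\ne0$ in $B$.

Let $g\ne0$ be the product of these derivatives and of the leading coefficient of $q_0\in B[N]$. Put

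$$
\mathcal Y=Z(\mathfrak p)\cap\{g\ne0\}.
$$

Near a point of $\mathcal Y$, the equations $F_k=0$ define a holomorphic graph over an open set of $\mathbb C^e$. The variety $Z(\mathfrak p)$ lies in this graph and has pure dimension $e$, so the two coincide locally. Thus $\eta$ are local coordinates on $\mathcal Y$. By implicit differentiation, the derivatives $\partial_\eta$ map the ring $B[1/g]$ to itself.

A nonzero element of $B$ is algebraic over $\mathbb Q(\eta)$, so it divides a nonzero polynomial in $\eta$. It therefore cannot vanish on a nonempty open subset of $\mathcal Y$.

The rest of $Z(\mathfrak p)$ is a finite union of varieties $Z(\mathfrak p')$ of smaller dimension. Starting from $\mathfrak p=0$ and repeating the construction, we cover parameter space by finitely many sets $\mathcal Y$. Their equations and recurrences form a table independent of the input. We find a set $\mathcal Y$ containing $p$ by evaluating a bounded number of fixed polynomials.

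**Step 2: a uniform bound on vanishing orders.** Let $\delta$ be the degree of $q_0\in B[N]$. Choose a constant $N_0\ge0$ such that $q_0(N,\cdot)\ne0$ in $B$ for every integer $N\ge N_0$.

Consider the ideals of $B[1/g][N]$ generated by the derivatives $\partial_\eta^\beta q_0$ with $|\beta|\le m$. The ring is Noetherian, so this chain stabilizes at some $m=m_0$.

We claim that, for every $p\in\mathcal Y$ and every integer $N\ge N_0$, the function $q_0(N,\cdot)$ vanishes at $p$ to order at most $m_0$. Otherwise its derivatives of order at most $m_0$ vanish at $p$. By the choice of $m_0$, all its derivatives then vanish there. So $q_0(N,\cdot)$ is zero near $p$, which contradicts Step 1.

Since $g(p)\ne0$, at most $\delta$ integers $N\ge N_0$ satisfy $q_0(N,p)=0$. For each of them, take the lowest homogeneous part of the Taylor series of $q_0(N,\cdot)$ in $\eta$. The product of these parts is a nonzero polynomial of degree at most $w:=\delta m_0$. It is therefore nonzero at some $\omega\in\{0,\dots,w\}^e$.

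Let $p(\varepsilon)$ be the curve in $\mathcal Y$ through $p$ with coordinates $\eta(p)+\varepsilon\omega$. For this $\omega$ and every $L>N_0$,

$$
\Lambda(\varepsilon):=\prod_{N=N_0}^{L-1}q_0\big(N,p(\varepsilon)\big)\not\equiv0\pmod{\varepsilon^{w+1}}. \tag{9}
$$

**Step 3: evaluation.** If $L\le N_0$, we evaluate the terms directly. Otherwise, set

$$
X_N=\Big(c_{N-1},\dots,c_{N-\ell},\sum_{m<N}c_m\Big)^T.
$$

Equation (8) takes the form $q_0(N,p)X_{N+1}=\mathsf A(N,p)X_N$, where $\mathsf A$ is a fixed matrix of polynomials. For small $\varepsilon$ the curve stays in $Z(\mathfrak p)\cap\mathcal U$, so

$$
\Lambda(\varepsilon)\,X_L\big(p(\varepsilon)\big)=\mathsf A\big(L-1,p(\varepsilon)\big)\cdots\mathsf A\big(N_0,p(\varepsilon)\big)\,X_{N_0}\big(p(\varepsilon)\big). \tag{10}
$$

Every factor is holomorphic at $\varepsilon=0$. Let $\varepsilon^{w'}$ be the lowest power in $\Lambda$, so that $w'\le w$. Then $X_L(p)$ is the coefficient of $\varepsilon^{w'}$ on the right of (10), divided by the coefficient of $\varepsilon^{w'}$ in $\Lambda$.

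It is therefore enough to compute modulo $\varepsilon^{w+1}$. We try the boundedly many directions $\omega$ until (9) holds. The singular indices never have to be located.

The Taylor coefficients of $p(\varepsilon)$ and $X_{N_0}(p(\varepsilon))$ up to order $w$ are fixed rational functions of $p$, so they have bit size $O(\tau)$. After clearing a common denominator, each factor in (9) and (10) consists of a bounded number of algebraic integers of bit size $O(\tau)$.

We multiply the factors along a balanced binary tree. At depth $k$ there are at most $2^k$ products, with entries of bit size $O(L\tau/2^k)$. Each level costs $O(\mathsf M(L\tau))$, and there are $O(\log L)$ levels. ∎

The table in Step 1, together with $N_0$ and $m_0$, can be built once by linear algebra and Gröbner bases. The proof needs only that it is finite.

### 3.2 Assembly

The complete computation is as follows.

> 1. **Input:** spins, boundary states, $\gamma$ and $n$.
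> 2. **Integral:** form the exponents and polynomials of (5).
> 3. **Sectors:** compute the vectors $p_\varsigma$ of Lemma 3.
> 4. **Series:** with $L=C'K$ for a sufficiently large constant $C'$, compute each sum $\sum_{N<L}c_N(p_\varsigma)$ exactly by Lemma 5.
> 5. **Rounding:** add the sectors and multiply by $\mathcal N\,C^{\sum\sigma_k}$, working with $O(K)$ bits.
> 6. **Result:** $\widetilde W$.

*Proof of Theorem 2.* By Proposition 1 and Lemma 3, stopping all series at $L$ terms changes $W$ by at most

$$
e^{O((1+\gamma)J)}\,(1+1/C)^{-L}.
$$

This is below $2^{-n-1}$ for a suitable constant $C'$. The coordinates of $p_\varsigma$ lie in $\mathbb K$ and have bit size $O(\tau)$. The number of sectors is constant, so step 4 costs $O(\mathsf M(K\tau)\log K)$.

It remains to bound the cost of step 5. A nonzero algebraic integer of bit size $O(K\tau)$ has modulus at least $2^{-O(K\tau)}$, because its norm is a nonzero integer. The exact quotients can thus be converted to $O(K)$ correct bits in time $O(\mathsf M(K\tau))$.

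The prefactor $\mathcal N$ is a fixed power of $\pi$ times a square root. The radicand is built from a bounded number of factorials of size $O(J\log J)$ bits and powers of size $O(J\tau)$ bits. Product trees compute it in $O(\mathsf M(K\tau)\log K)$. The square root, $\pi$ and $\exp(\sum\sigma_k\log C)$ can be evaluated to $O(K)$ bits within the same bound [25].

All these factors and all the sector sums have modulus at most $e^{O(K)}$. Hence $O(K)$ bits keep the rounding error below $2^{-n-1}$. ∎

### 3.3 Cost of the usual outputs

In this subsection and in Section 4, $\gamma$ and the boundary spinors are fixed algebraic data.

**Corollary 6.** *Let $K=J+n$.*

1. *The full vertex tensor can be computed with error $2^{-n}$ per entry in $O(J^5K\log^3K)$ bit operations.*
2. *If $\mathcal K^*$ has $F$ bulk faces and their spins are cut off at $J$, then $Z$ can be computed with error $2^{-n}$ in $O(J^FK\log^3K)$ bit operations.*
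3. *If $W\ne0$, it can be computed with relative error $2^{-m}$ in $O(K'\log^3K')$ bit operations, where $K'=J+m+\max(0,\log_2(1/|W|))$.*

*Proof.* The tensor has at most $(2J+1)^5$ entries, which gives part 1. For part 2, compute each of the at most $(2J+1)^F$ terms of (1) with $O(\log J)$ extra bits.

For part 3, start at $n=\lceil J\rceil$ and double $n$ until $|\widetilde W|\ge(2^m+1)2^{-n}$. Then $|W|\ge2^{m-n}$, which certifies the relative error. The test succeeds as soon as $|W|\ge(2^m+2)2^{-n}$, so the last $n$ is $O(K')$. The costs are bounded by a geometric sum. ∎

For $n\ge J$, the cost per amplitude is within a factor $\log^3n$ of the time needed to write $n$ bits. It is thus optimal up to logarithms in that range. The table compares the dependence on the cutoff with that of the existing libraries.

| Method | Summation cutoff | Cost in the cutoff | Truncation error |
|---|---|---|---|
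| `sl2cfoam-next` [6] | $\Delta s$ shells | $\Delta s^6$, times factors growing with $J$ | estimated empirically |
| `sl2cfoam++` [8] | $\Delta s$ shells | $\Delta s^5$, other index ranges fixed | estimated empirically |
| Theorem 2 | $L=O(J+n)$ terms | $L\log^3L$ in total | at most $2^{-n}$, proved |

This comparison is asymptotic. A single vertex already has $d=42$ in the recoupling basis, and the number of sectors and the orders of the recurrences are enormous. At the spins reached in [6, 8], those libraries remain the practical tools.

## 4 First applications

### 4.1 Lorentzian 4-simplex asymptotics

Take coherent data for a Lorentzian 4-simplex with algebraic normals, and rescale the spins by $\lambda$. The leading asymptotic term has size $\lambda^{-12}$ [3]. The test in [6] reached $\lambda\sim40$, and [8] reaches $\lambda=80$ and studies two subleading orders. In both works the omitted shells limit the comparison.

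For any fixed $m$, Theorem 2 with $n=\lceil m\log_2\lambda\rceil$ returns the untruncated amplitude with error at most $\lambda^{-m}$ in

$$
O(\lambda\log^3\lambda)
$$

bit operations. The leading term and any fixed number of corrections are therefore resolved at this cost. The bound is the same for Euclidean, Lorentzian and degenerate boundary data, so the slow convergence in shells for Lorentzian data has no counterpart here.

### 4.2 The $\Delta_3$ graph

The $\Delta_3$ complex has three vertices and one bulk face. With all boundary spins equal to $\lambda$, the triangle inequalities bound the bulk spin by $3\lambda$, so no cutoff is needed. Part 2 of Corollary 6 gives the complete Lorentzian EPRL amplitude with error $2^{-n}$ in

$$
O\big(\lambda\,(\lambda+n)\log^3(\lambda+n)\big)
$$

bit operations.

For curved boundary data, the results of [6] indicate a suppression exponential in $\lambda$, produced by cancellations in the sum over the bulk spin. Certifying such a cancellation requires an exponentially small error in every term. Taking $n$ proportional to $\lambda$, the full amplitude is obtained with error $e^{-c\lambda}$, for any fixed $c>0$, in $O(\lambda^2\log^3\lambda)$ bit operations.

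## 5 Summary and next steps

We have shown that Lorentzian EPRL amplitudes on a fixed 2-complex, at given face spins, can be computed with a guaranteed error in time quasi-linear in the spins and the precision. The six virtual-spin sums are replaced by finitely many series in one index. These converge at a fixed geometric rate and satisfy recurrences of bounded order.

The relation between $\rho$ and $j$ was used only to bound the size of the exponents. The algorithm therefore also applies to the Barrett–Crane $10j$-symbol, where $j=0$ and the $\rho_{ab}$ are arbitrary real elements of $\mathbb K$, with $K=n+\lceil\max|\rho_{ab}|\rceil+2$.

The main open problem is the size of the constants. Our decomposition orders all coordinates, although only a few differences appear in each $S_k$, and the counting argument ignores the symmetries of the vertex. Small recurrences adapted to the 4-simplex would be needed for an implementation.

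The sums over bulk face spins are still performed term by term. Since these spins enter the exponents through $\mathrm i\gamma j_f$, the recurrences used here do not apply to them. Finally, we make no claim that the linear dependence on $J$ is necessary when only a few digits are required.
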